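\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^N}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ibar}{{\bar\imath}}
\newcommand{\rad}{{\mathrm{rad}}}
\newcommand{\intd}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}

\title[Radial bifurcation for a critical system]{A short proof of radial
bifurcation for a system with critical Sobolev growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive finite energy solutions of
\[
  -\Delta u_i=\sum_{j=1}^k a_{ij}u_j^{\frac{N+2}{N-2}}
  \quad\text{in }\R^N,\qquad i=1,\dots,k,
\]
and give a short proof of the theorem of Gladiali, Grossi and Troestler on
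radial branches issuing from the standard bubble. Their assumption that the
matrix $(a_{ij})$ is invertible turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $N\ge3$, $k\ge2$ and $p=\frac{N+2}{N-2}$. Writing
$u^p=(u_1^p,\dots,u_k^p)$ and $\one=(1,\dots,1)$, we are concerned with the
system
\begin{equation}\label{sys}
  \begin{cases}
    -\Delta u=Au^p&\text{in }\R^N,\\
    u_i>0,\quad u_i\in D^{1,2}(\R^N)&\text{for }i=1,\dots,k.
  \end{cases}
\end{equation}
Here $D^{1,2}(\R^N)$ consists of the functions in $L^{p+1}(\R^N)$ with square
integrable gradient, and $A$ is a real $k\times k$ matrix such that
\begin{equation}\label{A}
  A^\top=A,\qquad A\one=\one .
\end{equation}
The standard bubble
\[
  U(x)=\frac{[N(N-2)]^{\frac{N-2}4}}{(1+|x|^2)^{\frac{N-2}2}}
\]
satisfies $-\Delta U=U^p$, so $U\one$ solves \eqref{sys} for every such matrix.
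Solutions whose components are all equal are called \emph{trivial}.

Gladiali, Grossi and Troestler \cite{GGT1} showed that nontrivial radial
solutions branch off from $U\one$ when an eigenvalue of $A$ crosses one of the
numbers
\[
  \lambda_n=\frac{(2n+N-2)(2n+N)}{N(N+2)},\qquad n=0,1,2,\dots,
\]
with $n\ge2$. The direction of the branch is described by the function
\[
  W_n(x)=(1+|x|^2)^{-\frac{N-2}2}\,
  P_n^{(\frac{N-2}2,\frac{N-2}2)}\Bigl(\frac{1-|x|^2}{1+|x|^2}\Bigr),
\]
where $P_n^{(a,b)}$ is the Jacobi polynomial of degree $n$. The main obstacle is
the dilation invariance of \eqref{sys}, which makes the linearized problem
degenerate for every $A$.

For two equations, the same authors \cite{GGT2} later avoided this degeneracy by
imposing Kelvin invariance, and obtained global branches. Mazumdar and V\'etois
\cite{MV} used this idea for two equations on the sphere, where the Kelvin
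transform is a reflection. When $n$ is odd, however, the Kelvin transform sends
$W_n$ to $-W_n$, and it has to be combined with the exchange of the two
components. For $k\ge3$ a general matrix has no such symmetry, and the only proof
of the full result that we know of is the one in \cite{GGT1}. Our purpose is to
give a simpler one, which treats all $k$ and $n$ together.

\subsection{Main result and idea of the proof}

Let $\alpha\mapsto A(\alpha)$ be a $C^1$ path of matrices satisfying \eqref{A},
defined on an open interval $I$. We list the eigenvalues of $A(\alpha)$ with
multiplicity as $\Lambda_1(\alpha)=1,\Lambda_2(\alpha),\dots,\Lambda_k(\alpha)$.
We require that, for some $\bar\alpha\in I$, $\ibar\in\{2,\dots,k\}$ and
$n\ge2$,
\begin{gather}
  \Lambda_\ibar(\bar\alpha)=\lambda_n,\label{H1}\\
  \Lambda_j(\bar\alpha)\ne\lambda_\ell
  \quad\text{whenever }j\notin\{1,\ibar\}\text{ and }\ell\ge0,\label{H2}\\
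  \Lambda_\ibar'(\bar\alpha)\ne0.\label{H3}
\end{gather}
Since $\lambda_n>\lambda_1=1$, the first two conditions make $\lambda_n$ a simple
eigenvalue of $A(\bar\alpha)$. It therefore continues, together with an
eigenvector, as a $C^1$ function of $\alpha$, and \eqref{H3} refers to this
continuation.

\begin{theorem}\label{main}
Assume \eqref{A}--\eqref{H3} and let $e\ne0$ satisfy
$A(\bar\alpha)e=\lambda_ne$. Then there is a $C^1$ curve
\[
  (-\e_0,\e_0)\ni\e\longmapsto(\alpha(\e),u(\e))
  \in I\times\bigl(D^{1,2}_\rad(\R^N)\bigr)^k
\]
with $(\alpha(0),u(0))=(\bar\alpha,U\one)$, such that $u(\e)$ solves \eqref{sys}
with $A=A(\alpha(\e))$. It has the form
\begin{equation}\label{exp}
  u(\e)=U\one+\e W_ne+\e\varphi_\e ,
\end{equation}
where $\e\mapsto\varphi_\e$ is continuous and bounded in
$(D^{1,2}_\rad(\R^N))^k$ and $\varphi_0=0$. For $\e\ne0$ the solution $u(\e)$ is
nontrivial, so that $(\bar\alpha,U\one)$ is a radial bifurcation point.
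\end{theorem}

This is \cite[Theorem 1.3]{GGT1} without the hypothesis
$\det A(\bar\alpha)\ne0$. For $k=2$ and
$A(\alpha)=\bigl(\begin{smallmatrix}\alpha&1-\alpha\\
1-\alpha&\alpha\end{smallmatrix}\bigr)$ it applies at
$\bar\alpha=(1+\lambda_n)/2$ for all $n\ge2$, which is
\cite[Theorem 1.4]{GGT1}. For an example not covered there, take $k=3$,
$e=(1,2,-3)/\sqrt{14}$ and $A(\alpha)=\frac13\one\one^\top+\alpha ee^\top$. The
eigenvalues are $1,\alpha,0$, and the theorem applies at $\bar\alpha=\lambda_n$
for all $n\ge2$.

Let us describe the proof. By stereographic projection we regard $v=u/U$ as a
function on $\Sp$. The system becomes $Lv=Av^p$, where $L$ is a multiple of the
conformal Laplacian. In its place we solve
\begin{equation}\label{mod}
  Lv=\bigl(1+\beta(v)\xi\bigr)Av^p,\qquad
  \beta(v):=\int_{\Sp}\xi\,(v_1+\dots+v_k),
\end{equation}
where $\xi$ is the height function on the sphere. The extra factor has two
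properties.
\begin{enumerate}
\item[(i)] It removes the degeneracy due to dilations. The linearization of
\eqref{mod} is diagonal in spherical harmonics, with exactly one zero entry, so
the Crandall--Rabinowitz theorem applies directly.
\item[(ii)] It equals $1$ at every positive solution of \eqref{mod}. This follows
from a Pohozaev identity, which we prove by exchanging the two variables in a
double integral.
\end{enumerate}
Step (i) takes the place of the ODE analysis of the spectrum, the weighted
spaces, the compactness estimates and the constrained problem of \cite{GGT1}.
Step (ii) replaces the long componentwise computation in which $A^{-1}$ was
needed. Apart from the Crandall--Rabinowitz theorem, which is also used in
\cite{GGT1}, we quote only textbook facts.

\subsection{Related methods}

The ingredients all have precedents, and our contribution is to combine them for
\eqref{sys}. Handling the dilations by a Pohozaev identity is the strategy of
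\cite{GGT1}. The passage to the sphere is classical, see \cite[Section 3]{LP},
and was used for bifurcation in systems in \cite{MV}. For a single equation, (ii)
is the obstruction of Kazdan and Warner \cite{KW}. Correcting a prescribed
curvature by a first spherical harmonic goes back to Aubin \cite{Au}, and the
scalar analogue of \eqref{mod} appears in work of Delano\"e, see
\cite[Section 4]{DR}. Jevnikar, Malchiodi and Wu \cite{JMW} eliminate multipliers
of this type by a Kazdan--Warner argument in a bifurcation problem on
$\mathbb S^2$. Finally, symmetrizing the kernel is a known way to obtain Pohozaev
identities for integral equations, see for instance \cite{Xu}.

Section~\ref{s2} transfers the system to the sphere and diagonalizes its
linearization. Section~\ref{s3} establishes (i) and (ii) and ends with the proof
of Theorem~\ref{main}.

\section{Linearization on the sphere}\label{s2}

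\subsection{The scalar operator}

We identify $\R^N\cup\{\infty\}$ with the unit sphere $\Sp$ through
\[
  x\longmapsto(\rho x,\xi),\qquad
  \rho=\frac2{1+|x|^2},\qquad \xi=\frac{1-|x|^2}{1+|x|^2}.
\]
The round metric is then $\rho^2|\mathrm dx|^2$, and the radial functions are
those depending on $\xi$ alone. Put
\[
  L:=1-\frac4{N(N-2)}\Delta_{\Sp}.
\]
Below, $\nabla$, $\dive$ and $\Delta$ without a subscript are the Euclidean
operators.

\begin{lemma}\label{stereo}
Every $v\in C^2(\Sp)$ satisfies, in $\R^N$,
\begin{gather}
  -\Delta(Uv)=U^pLv,\label{conf}\\
  |Uv|+(1+|x|)\,|\nabla(Uv)|\le C\|v\|_{C^1(\Sp)}(1+|x|)^{2-N}.\label{decay}
\end{gather}
In particular $v\mapsto Uv$ is a bounded linear map from $C^2(\Sp)$ to
$D^{1,2}(\R^N)$.
\end{lemma}

\begin{proof}
We have $\Delta_{\Sp}v=\rho^{-N}\dive(\rho^{N-2}\nabla v)$, and $U^2$ is a
constant multiple of $\rho^{N-2}$. Hence
\[
  \Delta(Uv)=v\Delta U+U^{-1}\dive(U^2\nabla v)=-U^pv+U\rho^2\Delta_{\Sp}v .
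\]
This is \eqref{conf}, because $U^{p-1}=\frac{N(N-2)}4\rho^2$. Estimate
\eqref{decay} follows from the formula for $U$ and from
$|\nabla v|=\rho|\nabla_{\Sp}v|$.
\end{proof}

We recall the basic facts on zonal harmonics \cite[Chapter IV, \S2]{SW}. The
polynomials $P_\ell^{(\frac{N-2}2,\frac{N-2}2)}(\xi)$, $\ell\ge0$, form an
orthogonal basis of $L^2_\rad(\Sp)$, and they are eigenfunctions of
$-\Delta_{\Sp}$ with eigenvalues $\ell(\ell+N-1)$. Up to a constant factor they
are the functions $Z_\ell:=W_\ell/U$. In particular $Z_1$ is a multiple of $\xi$,
and
\begin{equation}\label{spec}
  LZ_\ell=\Bigl(1+\frac{4\ell(\ell+N-1)}{N(N-2)}\Bigr)Z_\ell
  =p\lambda_\ell Z_\ell .
\end{equation}

\subsection{The system}

By Lemma~\ref{stereo}, if $v\in C^2(\Sp)^k$ has positive components and
$Lv=Av^p$, then $u=Uv$ solves \eqref{sys}. The linearization of this equation at
$v=\one$ is $L-pA$. Choose an orthogonal basis $e_1,\dots,e_k$ of $\R^k$ with
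$A(\bar\alpha)e_j=\Lambda_j(\bar\alpha)e_j$, $e_1=\one$ and $e_\ibar=e$. The
functions $Z_\ell e_j$ form an orthogonal basis of $L^2_\rad(\Sp)^k$, and
\begin{equation}\label{diag}
  \bigl(L-pA(\bar\alpha)\bigr)(Z_\ell e_j)
  =p\bigl(\lambda_\ell-\Lambda_j(\bar\alpha)\bigr)Z_\ell e_j .
\end{equation}
The sequence $\lambda_\ell$ is strictly increasing and $\lambda_1=1$. Thus, by
\eqref{H1} and \eqref{H2}, exactly two basis elements are annihilated. One is
$Z_1\one$, which comes from the dilations. The other is
\[
  \eta:=Z_ne .
\]

\section{The bifurcation result}\label{s3}

\subsection{The functional setting}

We work in the Sobolev spaces
\[
  X:=H^{N+2}_\rad(\Sp)^k,\qquad Y:=H^N_\rad(\Sp)^k,
\]
and write $(\cdot\,|\,\cdot)$ for the inner product of $L^2(\Sp)^k$. We use three
standard facts, see \cite{Ta}: $\|L^{s/2}v\|_{L^2}$ is an equivalent norm on
$H^s(\Sp)$, multiplication is continuous on $H^N(\Sp)$, and $H^{N+2}(\Sp)$ embeds
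in $C^2(\Sp)$. With these norms, the $Z_\ell e_j$ are an orthogonal basis of both
$X$ and $Y$, and $L$ is an isometry of $X$ onto $Y$.

Let $B\subset X$ be a small open ball centered at $\one$. Its elements have
positive components, and the binomial series shows that $v\mapsto v^p$ is an
analytic map from $B$ to $Y$. Equation \eqref{mod} reads $T=0$, where
$T:I\times B\to Y$ is given by
\[
  T(\alpha,v):=Lv-\bigl(1+\beta(v)\xi\bigr)A(\alpha)v^p,\qquad
  \beta(v)=(v\,|\,\xi\one).
\]
Since $A$ is $C^1$ and $\beta$ is bounded and linear, the derivatives
$\partial_\alpha T$, $\partial_vT$, $\partial_{\alpha v}T$ and $\partial_{vv}T$
exist and are continuous. Also $T(\alpha,\one)=0$ for all $\alpha$, because
$\beta(\one)=0$.

\subsection{Application of the Crandall--Rabinowitz theorem}

We need the following statement.

\begin{theorem}[{\cite[Theorem 1.7]{CR}}]\label{CR}
Let $X,Y$ be Banach spaces, $B\subset X$ an open neighborhood of $v_0$, and $I$
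an open interval containing $\bar\alpha$. Let $T:I\times B\to Y$ satisfy
$T(\cdot,v_0)=0$ and have continuous derivatives $\partial_\alpha T$,
$\partial_vT$, $\partial_{\alpha v}T$, $\partial_{vv}T$. Suppose that the kernel
of $\partial_vT(\bar\alpha,v_0)$ is spanned by $\eta\ne0$, and that its range has
codimension one and does not contain
$\partial_{\alpha v}T(\bar\alpha,v_0)\eta$. Then there are $C^1$ maps
$\e\mapsto\alpha(\e)\in I$ and $\e\mapsto\psi_\e\in X$, defined near $0$, such
that
\[
  \alpha(0)=\bar\alpha,\qquad\psi_0=0,\qquad
  T\bigl(\alpha(\e),v_0+\e\eta+\e\psi_\e\bigr)=0 .
\]
\end{theorem}

\begin{lemma}\label{check}
Under \eqref{A}--\eqref{H3}, our operator $T$ satisfies the hypotheses of
Theorem~\ref{CR} with $v_0=\one$ and $\eta=Z_ne$.
\end{lemma}

\begin{proof}
From $\beta(\one)=0$ and $A(\alpha)\one=\one$ we get
\begin{equation}\label{dT}
  \partial_vT(\alpha,\one)w=Lw-pA(\alpha)w-(w\,|\,\xi\one)\,\xi\one .
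\end{equation}
The last term vanishes on all the $Z_\ell e_j$ except $Z_1\one$. So
$D:=\partial_vT(\bar\alpha,\one)$ is diagonal with the same entries as in
\eqref{diag}, except that the entry of $Z_1\one$ is now
$-\|\xi\one\|_{L^2}^2\ne0$. Therefore $\ker D=\R\eta$.

By \eqref{spec} and \eqref{diag}, the entries of the diagonal operator
$DL^{-1}:Y\to Y$ tend to $1$ as $\ell\to\infty$. The nonzero ones are thus
bounded away from $0$, and the range of $D$ is $\{f\in Y:(f\,|\,\eta)=0\}$.

Finally, let $e(\alpha)$ be a $C^1$ eigenvector for $\Lambda_\ibar(\alpha)$ with
$e(\bar\alpha)=e$. Differentiating
$A(\alpha)e(\alpha)=\Lambda_\ibar(\alpha)e(\alpha)$ and taking the scalar product
with $e$ gives $e\cdot A'(\bar\alpha)e=\Lambda_\ibar'(\bar\alpha)|e|^2$. Hence,
by \eqref{dT} and \eqref{H3},
\[
  \bigl(\partial_{\alpha v}T(\bar\alpha,\one)\eta\bigm|\eta\bigr)
  =-p\bigl(A'(\bar\alpha)\eta\bigm|\eta\bigr)
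  =-p\,\Lambda_\ibar'(\bar\alpha)\|\eta\|_{L^2}^2\ne0 .\qedhere
\]
\end{proof}

\subsection{The Pohozaev identity}

\begin{proposition}\label{poho}
Let $A$ be any real symmetric matrix and $K\in C^1(\Sp)$. If $v\in C^2(\Sp)^k$
has positive components and $Lv=KAv^p$, then $u=Uv$ satisfies
\begin{equation}\label{P}
  \int_{\R^N}(x\cdot\nabla K)\sum_{i=1}^ku_i^{p+1}\intd x=0 .
\end{equation}
\end{proposition}

\begin{proof}
Set $f=Ku^p$. By Lemma~\ref{stereo} we have $-\Delta u=Af$ and
$|f|\le C(1+|x|)^{-N-2}$, and $u$ vanishes at infinity. Hence $u$ is the
Newtonian potential
\[
  u(x)=c_N\int_{\R^N}|x-y|^{2-N}Af(y)\intd y ,
\]
since the difference of the two sides is harmonic and vanishes at infinity. As
$f\in L^1\cap L^\infty$, we may differentiate once under the integral sign. Now
\[
  \Bigl(x\cdot\nabla_x+\frac{N-2}2\Bigr)|x-y|^{2-N}
  =\frac{N-2}2\,\frac{|y|^2-|x|^2}{|x-y|^N},
\]
and therefore
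\begin{multline}\label{double}
  \int_{\R^N}f\cdot\Bigl(x\cdot\nabla u+\frac{N-2}2u\Bigr)\intd x\\
  =\frac{N-2}2\,c_N\iint_{\R^N\times\R^N}\frac{|y|^2-|x|^2}{|x-y|^N}\,
  f(x)\cdot Af(y)\intd x\intd y .
\end{multline}
The double integral converges absolutely: the fraction is at most
$(|x|+|y|)|x-y|^{1-N}$ in modulus, $|x|f$ is integrable, and
$|\cdot|^{1-N}*|f|$ is bounded. Since $A$ is symmetric, the integrand changes
sign when $x$ and $y$ are exchanged. So both sides of \eqref{double} are zero.

On the other hand, put $G=\sum_iu_i^{p+1}$. Since $\frac{N-2}2=\frac N{p+1}$,
the integrand on the left of \eqref{double} equals $\frac1{p+1}K\dive(xG)$. We
integrate by parts on $\{|x|<R\}$ and let $R\to\infty$. The boundary term is
$O(R^{-N})$, because $G=O(|x|^{-2N})$, and \eqref{P} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{CR} and Lemma~\ref{check} provide a $C^1$ curve $(\alpha(\e),v_\e)$
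of zeros of $T$, with $v_\e=\one+\e Z_ne+\e\psi_\e\in B$, $\alpha(0)=\bar\alpha$
and $\psi_0=0$. Set $u(\e)=Uv_\e$ and apply Proposition~\ref{poho} with
$K=1+\beta(v_\e)\xi$. Since $x\cdot\nabla\xi=-4|x|^2(1+|x|^2)^{-2}$, we find
\[
  \beta(v_\e)\int_{\R^N}\frac{|x|^2}{(1+|x|^2)^2}
  \sum_{i=1}^ku_i(\e)^{p+1}\intd x=0 .
\]
The integral is positive, so $\beta(v_\e)=0$. Thus $Lv_\e=A(\alpha(\e))v_\e^p$,
and $u(\e)$ solves \eqref{sys} with $A=A(\alpha(\e))$.

By Lemma~\ref{stereo}, multiplication by $U$ is bounded from $X$ to
$(D^{1,2}_\rad(\R^N))^k$. Hence $u(\e)$ and $\varphi_\e:=U\psi_\e$ are $C^1$
functions of $\e$ with values in the latter space, bounded on $(-\e_0,\e_0)$ if
$\e_0$ is small. We have $\varphi_0=0$, and \eqref{exp} holds because $UZ_n=W_n$.
Finally $e\cdot\one=0$, so
\[
  e\cdot u(\e)=\e\bigl(|e|^2W_n+e\cdot\varphi_\e\bigr)\not\equiv0
  \qquad\text{for small }\e\ne0 .
\]
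Consequently the components of $u(\e)$ are not all equal.
\end{proof}

\begin{thebibliography}{GGT2}

\bibitem[Au]{Au}
T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev
et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de
la courbure scalaire}, J. Funct. Anal. \textbf{32} (1979), 148--174.

\bibitem[CR]{CR}
M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues},
J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem[DR]{DR}
Ph. Delano\"e and F. Robert, \emph{On the local Nirenberg problem for the
$Q$-curvatures}, arXiv:math/0601732.

\bibitem[GGT1]{GGT1}
F. Gladiali, M. Grossi and C. Troestler, \emph{A non-variational system involving
the critical Sobolev exponent. The radial case}, arXiv:1603.05641.

\bibitem[GGT2]{GGT2}
F. Gladiali, M. Grossi and C. Troestler, \emph{Entire radial and nonradial
solutions for systems with critical growth}, arXiv:1612.03510.

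\bibitem[JMW]{JMW}
A. Jevnikar, A. Malchiodi and R. Wu, \emph{Existence results for super-Liouville
equations on the sphere via bifurcation theory}, arXiv:2003.05340.

\bibitem[KW]{KW}
J. L. Kazdan and F. W. Warner, \emph{Scalar curvature and conformal deformation
of Riemannian structure}, J. Differential Geom. \textbf{10} (1975), 113--134.

\bibitem[LP]{LP}
J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc.
\textbf{17} (1987), 37--91.

\bibitem[MV]{MV}
S. Mazumdar and J. V\'etois, \emph{Non-synchronized solutions to nonlinear
elliptic Schr\"odinger systems on a closed Riemannian manifold},
arXiv:2106.12256.

\bibitem[SW]{SW}
E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean
Spaces}, Princeton University Press, 1971.

\bibitem[Ta]{Ta}
M. E. Taylor, \emph{Partial Differential Equations}, vols. I and III, Springer,
1996.

\bibitem[Xu]{Xu}
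X. Xu, \emph{Uniqueness theorem for integral equations and its application},
J. Funct. Anal. \textbf{247} (2007), 95--109.

\end{thebibliography}

\end{document}
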